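\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\st}{\mathbf{t}}
\newcommand{\sh}{\mathbf{s}}
\newcommand{\pa}{\mathbf{p}}
\newcommand{\N}{N_{\st}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dto}{\overset{\mathrm{d}}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Asymptotic normality of general subtree counts]{A short proof of asymptotic normality for general subtree counts in conditioned Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
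Let $\mathcal{T}_n$ be a critical Galton--Watson tree with offspring distribution $\xi$, conditioned on having $n$ nodes, and let $\mathbf{t}$ be a plane tree of maximum outdegree $\Delta$. Rakotoniaina and Ralaivaosaona proved that, if $\mathbb{E}(\xi^{2\Delta+1})<\infty$, then the number of copies of $\mathbf{t}$ in $\mathcal{T}_n$ is asymptotically normal unless its variance is bounded. We derive this theorem from a single moment computation, based on the cycle lemma and Fourier inversion. For $\Delta\ge2$, the argument needs only $\mathbb{E}(\xi^{2\Delta})<\infty$. It also gives the asymptotic variance explicitly and identifies all degenerate cases.
\end{abstract}

\maketitle

\section{Introduction}

By a tree we mean a finite rooted plane tree, and $|T|$ is the number of nodes of $T$. A \emph{(general) subtree} of $T$ is a non-empty connected set of nodes. It is rooted at its highest node and inherits its order from $T$. Fix a tree $\st$, and let $\Delta$ be its maximum outdegree. As in Janson~\cite{J21}, we write $\N(T)$ for the number of subtrees of $T$ isomorphic to $\st$, and $n_{\st}(T)$ for the number of these that contain the root of $T$. If $\Delta=0$, then $\N(T)=|T|$ and there is nothing to study, so we take $\Delta\ge1$.

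Several related counts are well understood. For fringe subtrees, see Aldous~\cite{A91} and Janson~\cite{J16}. For patterns with prescribed degrees, see Chyzak, Drmota, Klausner and Kok~\cite{CDKK08}. The additional difficulty with general subtrees is that one node of large degree can lie in arbitrarily many copies of $\st$.

Let $\tc$ be a Galton--Watson tree with offspring distribution $\xi$, and let $\tc_n$ be $\tc$ conditioned on $|\tc|=n$. Our standing assumptions are those of \cite{RR26}:
\begin{itemize}
\item $\Prob(\xi=0)>0$,
\item $\E(\xi)=1$ and $\sigma^2:=\Var(\xi)<\infty$, and
\item $\gcd\{j:\Prob(\xi=j)>0\}=1$.
\end{itemize}

Janson~\cite{J21} established a law of large numbers for $\N(\tc_n)$. He also showed asymptotic normality for bounded $\xi$, noted that \cite{RSW20} covers stars when $\E(\xi^{2\Delta+1})<\infty$, and conjectured that some moment condition suffices for every $\st$. Rakotoniaina and Ralaivaosaona~\cite[Theorem~1]{RR26} proved the conjecture under the condition $\E(\xi^{2\Delta+1})<\infty$. We give a short proof of their theorem, in the following stronger form.

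\begin{theorem}\label{thm:main}
Suppose that $\E(\xi^{\max(2\Delta,3)})<\infty$, and let $\mu=\E(n_{\st}(\tc))$. Then there is a constant $\gamma\ge0$ such that
\begin{equation}\label{eq:meanvar}
\E(\N(\tc_n))=\mu n+o(\sqrt n),\qquad \Var(\N(\tc_n))=\gamma^2n+o(n),
\end{equation}
and
\begin{equation}\label{eq:clt}
\frac{\N(\tc_n)-\mu n}{\sqrt n}\dto\nc(0,\gamma^2).
\end{equation}
If $\Delta=1$ or $\mu=0$, then $\Var(\N(\tc_n))=O(1)$. In every other case, $\gamma>0$. In particular, $\gamma>0$ whenever $\limsup_n\Var(\N(\tc_n))=\infty$.
\end{theorem}

Since $\max(2\Delta,3)\le 2\Delta+1$, this contains the theorem of \cite{RR26}. The constant $\gamma$, which is not computed there, is given in \eqref{eq:gamma} below. Section~\ref{sec:moment} explains why the exponent $2\Delta$ cannot be lowered.

The proof in \cite{RR26} treats $\N$ as an additive functional. It combines inductive estimates and a comparison with Kesten's tree with the mean, variance and central limit theorems of \cite{J16}. We use none of these. Instead, we centre $\N$ by subtracting $\mu$ times the number of downward paths with $|\st|$ nodes, which is almost the same as subtracting $\mu n$. The expected number of ways to place several disjoint subtrees in $\tc_n$ has an exact formula. Because the paths and the copies of $\st$ have the same size, the cancellation due to centring takes place inside this formula, one factor at a time. First-order asymptotics then suffice for all moments.

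Most of the ingredients have been used before. The exact formula (Lemma~\ref{lem:exact}) is close to those of Janson~\cite[Lemma~3.1]{J21} for one copy at the root, and of Cai and Devroye~\cite{CD17} for the first two moments of non-fringe counts. We prove it by contraction, as Berzunza Ojeda, Holmgren and Janson~\cite[Section~3]{BHJ23} do for fringe subtrees. Sorting tuples of copies by their intersections is classical for random graphs, see Ruci\'nski~\cite{R88}, and so is the use of Fourier inversion to handle a conditioning, see Holst~\cite{H81}. Truncation was proposed for this problem in \cite{J21} and is used in \cite{RR26}, where it is applied to the sizes of fringe subtrees. We apply it to degrees.

Unspecified limits are taken as $n\to\infty$, and implied constants may depend on $\st$ and $\xi$. We write $(x)_j=x(x-1)\cdots(x-j+1)$. The number of partitions of an $r$-element set into pairs is denoted by $m_r$. Thus $m_0=1$, $m_r=0$ for odd $r$, and $m_r$ is the $r$-th moment of $\nc(0,1)$.

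\section{Preliminaries}

This section contains the moment computation, whose outcome is Proposition~\ref{prop:moments}. We first recall two classical tools. Let $W_n$ be the sum of $n$ independent copies of $\xi-1$, and let $\varphi(\theta)=\E(e^{\ii\theta(\xi-1)})$.

The \emph{cycle lemma} states that if $N$ non-negative integers have sum $N-1$, then exactly one of the $N$ cyclic shifts of their sequence is the depth-first outdegree sequence of a tree. Its version for forests gives the Otter--Dwass formula: $j$ independent copies of $\tc$ have $N\ge1$ nodes in total with probability
\begin{equation}\label{eq:OD}
\frac jN\,\Prob(W_N=-j).
\end{equation}
See \cite[Section~15]{J12} for both statements. Next, $\xi-1$ has mean $0$, variance $\sigma^2\in(0,\infty)$ and span $1$. Hence $\varphi(x/\sqrt n)^n\to e^{-\sigma^2x^2/2}$, and $|\varphi(\theta)|\le e^{-c\theta^2}$ on $[-\pi,\pi]$ for some $c>0$. The \emph{local limit theorem} \cite[Theorem~VII.1]{P75} gives
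\begin{equation}\label{eq:LLT}
\Prob(W_n=-1)\sim(2\pi\sigma^2n)^{-1/2}\quad\text{and}\quad\sup_j\Prob(W_n=j)=O(n^{-1/2}).
\end{equation}

A \emph{pattern} is a tree in which some of the non-root leaves are designated as \emph{buds}. Buds contribute to outdegrees, but we do not count them as nodes. The \emph{size} $|P|$ of a pattern $P$ is its number of nodes, and its \emph{shape} is the tree that remains when the buds are deleted. A subtree $S$ of $T$ has a pattern $[S]$, formed by $S$ and all children of its nodes, where the children outside $S$ are the buds. Set
\[
\rho(P)=\prod_{v\in P}\Prob(\xi=\deg v)\quad\text{and}\quad\delta(P)=\sum_{v\in P}(\deg v-1).
\]
Then $P$ has $\delta(P)+1$ buds, and $\rho(P)$ is the probability that $P$ occurs at the root of $\tc$.

Let $\sh$ be a tree with outdegrees $d_u$, $u\in\sh$. To specify a pattern of shape $\sh$, we choose for each $u$ its outdegree in the pattern, and the $d_u$ children that are not buds. Therefore
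\begin{equation}\label{eq:shape}
\sum_{P\text{ of shape }\sh}\rho(P)\prod_{u\in\sh}f_u(\deg u)=\prod_{u\in\sh}\E\left(\binom{\xi}{d_u}f_u(\xi)\right)
\end{equation}
for non-negative functions $f_u$, and for real ones when the expectations converge absolutely. In particular, the sum of $\rho(P)$ over these patterns is $\mu_{\sh}:=\prod_u\E\binom{\xi}{d_u}$, and $\mu=\mu_{\st}$. If all $d_u\le d$, then this sum is finite when $\E(\xi^d)<\infty$, and the sum of $\rho(P)|\delta(P)|$ is finite when $\E(\xi^{d+1})<\infty$.

\begin{lemma}\label{lem:exact}
Let $P_1,\dots,P_b$, where $b\ge1$, be patterns of total size $K<n$. The expected number of tuples $(S_1,\dots,S_b)$ of pairwise disjoint subtrees of $\tc_n$ with $[S_j]=P_j$ for all $j$ is
\[
n\,(n-K+b-1)_{b-1}\,\frac{\Prob\bigl(W_{n-K}=-1-\sum_j\delta(P_j)\bigr)}{\Prob(W_n=-1)}\prod_{j=1}^b\rho(P_j).
\]
\end{lemma}

\begin{proof}
Given a tree $T$ with $n$ nodes and such a tuple in $T$, contract each $S_j$ to one node labelled $j$. The result is a tree with $N=n-K+b$ nodes, $b$ of them labelled, in which node $j$ has outdegree $\delta(P_j)+1$. Every such tree arises exactly once: to recover $T$, replace node $j$ by $P_j$ and attach its branches at the buds, from left to right.

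Rotate the depth-first outdegree sequence of the contracted tree, together with its labels, so that label $1$ comes first. By the cycle lemma, this is a bijection onto the labelled sequences of length $N$ and sum $N-1$ that begin with label $1$ and have the entry $\delta(P_j)+1$ at label $j$. The other labels can be placed in $(N-1)_{b-1}$ ways. The unlabelled entries $x_1,\dots,x_{n-K}\ge0$ are subject only to $\sum_i(x_i-1)=-1-\sum_j\delta(P_j)$. Now sum $\Prob(\tc=T)=\prod_j\rho(P_j)\prod_i\Prob(\xi=x_i)$ over these choices, and divide by $\Prob(|\tc|=n)=\Prob(W_n=-1)/n$.
\end{proof}

A \emph{weight} is a real function $w$ on patterns that vanishes on all patterns of sufficiently large size. Put
\[
F_w=\sum_{S}w([S]),\qquad\lambda(w)=\sum_P\rho(P)w(P),
\]
where $S$ runs over the subtrees of $\tc_n$. We call $w$ \emph{summable} if $\lambda(|w|)<\infty$. A summable weight is \emph{balanced} if it is supported on patterns of a single size, $\lambda(|\delta w|)<\infty$, and $\lambda(w)=0$. Finally, let
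\[
D_n(w_1,\dots,w_b)=\E\Biggl(\,\sum_{(S_1,\dots,S_b)}\ \prod_{j=1}^bw_j([S_j])\Biggr),
\]
where the sum is over tuples of pairwise disjoint subtrees of $\tc_n$. The next lemma says that a summable weight contributes a factor $n$ to $D_n$, and a balanced one only $\sqrt n$.

\begin{lemma}\label{lem:disjoint}
Let $0\le s\le b$. If $w_1,\dots,w_s$ are balanced and $w_{s+1},\dots,w_b$ are summable, then
\[
\frac{D_n(w_1,\dots,w_b)}{n^{b-s/2}}\to m_s\prod_{j\le s}\frac{\ii\lambda(\delta w_j)}{\sigma}\prod_{j>s}\lambda(w_j).
\]
\end{lemma}

\begin{proof}
By linearity, we may assume that the weights with $j>s$ are also supported on one size each. Let $K$ be the sum of the $b$ sizes, and let $\hat w_j(\theta)=\sum_P\rho(P)w_j(P)e^{\ii\theta\delta(P)}$. For $n>K$, Lemma~\ref{lem:exact} and Fourier inversion give
\[
D_n(w_1,\dots,w_b)=\frac{n\,(n-K+b-1)_{b-1}}{2\pi\,\Prob(W_n=-1)}\int_{-\pi}^{\pi}e^{\ii\theta}\varphi(\theta)^{n-K}\prod_{j=1}^b\hat w_j(\theta)\,d\theta .
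\]
Substitute $\theta=x/\sqrt n$. For $j>s$, the factor $\hat w_j(x/\sqrt n)$ is bounded and tends to $\lambda(w_j)$. For $j\le s$ we have $\hat w_j(0)=0$, so $\sqrt n\,\hat w_j(x/\sqrt n)$ is at most $|x|\lambda(|\delta w_j|)$ in modulus and tends to $\ii x\lambda(\delta w_j)$. Moreover, $|\varphi(x/\sqrt n)|^{n-K}\le e^{-cx^2/2}$ on the range of integration when $n\ge2K$. By \eqref{eq:LLT} and dominated convergence, the required limit is
\[
\frac{\sigma}{\sqrt{2\pi}}\int_{-\infty}^\infty x^se^{-\sigma^2x^2/2}\,dx\ \prod_{j\le s}\ii\lambda(\delta w_j)\prod_{j>s}\lambda(w_j),
\]
and the normalised integral equals $m_s\sigma^{-s}$.
\end{proof}

We now allow the subtrees to overlap. The \emph{intersection graph} of a tuple of subtrees joins two indices when the corresponding subtrees share a node. If this graph is connected, we call the tuple a \emph{cluster}. The union of a cluster is again a subtree. For a weight $w$ and $j\ge1$, define a weight $w^{(j)}$ by
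\[
w^{(j)}([U])=\sum_{\substack{\text{clusters }(S_1,\dots,S_j)\\S_1\cup\dots\cup S_j=U}}w([S_1])\cdots w([S_j]).
\]
This finite sum depends only on $[U]$, because $[U]$ determines the patterns of the subtrees contained in $U$. Note that $w^{(1)}=w$. When $w$ is balanced and $w^{(2)}$ is summable, put
\[
Q(w)=\lambda(w^{(2)})-\lambda(\delta w)^2/\sigma^2 .
\]

\begin{proposition}\label{prop:moments}
Let $r\ge1$, let $w$ be balanced, and suppose that $w^{(j)}$ is summable for all $j\le r$. Then $n^{-r/2}\E(F_w^r)$ tends to $0$ if $r$ is odd, and to $m_rQ(w)^{r/2}$ if $r$ is even.
\end{proposition}

\begin{proof}
Expand $F_w^r$ as a sum over $r$-tuples of subtrees. Each tuple splits in a unique way into clusters with pairwise disjoint unions. Hence
\[
\E(F_w^r)=\sum_{\{B_1,\dots,B_b\}}D_n\bigl(w^{(|B_1|)},\dots,w^{(|B_b|)}\bigr),
\]
where the sum is over all partitions of $\{1,\dots,r\}$. By Lemma~\ref{lem:disjoint}, a partition with $b$ blocks, $s$ of them singletons, contributes $O(n^{b-s/2})$. We have $r\ge s+2(b-s)=2b-s$, with equality exactly when no block has more than two elements. There are $\binom rs m_{r-s}$ partitions of this kind with $s$ singletons, and they contribute to the limit only if $s$ and $r-s$ are even. So the limit is $0$ for odd $r$. For $r=2q$, writing $s=2j$, it is
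\[
\sum_{j=0}^q\binom{2q}{2j}m_{2q-2j}\,m_{2j}\left(-\frac{\lambda(\delta w)^2}{\sigma^2}\right)^{j}\lambda(w^{(2)})^{q-j}=m_{2q}\,Q(w)^q,
\]
since $\binom{2q}{2j}m_{2q-2j}m_{2j}=\binom qjm_{2q}$.
\end{proof}

The last lemma of this section justifies centring by paths. Let $k=|\st|$, let $\pa$ be the path with $k$ nodes rooted at one end, and let $R_n=n-N_{\pa}(\tc_n)$. The bound can be deduced from \cite[Lemma~3.5 and Example~3.7]{J21}, and we include the short argument.

\begin{lemma}\label{lem:path}
If $\E(\xi^3)<\infty$, then $\E(R_n^2)=O(1)$.
\end{lemma}

\begin{proof}
A copy of $\pa$ is determined by its lowest node, so $R_n$ is the number of nodes of depth less than $k-1$. Two such nodes, together with their ancestors, form a subtree that contains the root and whose shape has at most $2k$ nodes and outdegrees at most $2$. Each such subtree arises from at most $4k^2$ ordered pairs. A pattern $P$ with $|P|\le2k$ and with $j$ buds occurs at the root of $\tc_n$ at most once. By \eqref{eq:OD} and \eqref{eq:LLT}, for large $n$ it does so with probability
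\[
\rho(P)\,\frac{jn}{n-|P|}\,\frac{\Prob(W_{n-|P|}=-j)}{\Prob(W_n=-1)}=O\bigl(\rho(P)(\delta(P)+1)\bigr),
\]
uniformly in $P$. By \eqref{eq:shape}, these bounds have a finite sum over all patterns of the finitely many shapes in question.
\end{proof}

\section{Proof of the central limit theorem}

The cases $r=1,2$ of Proposition~\ref{prop:moments} give the mean and the variance. Higher moments are used only after large degrees have been cut off.

\begin{proof}[Proof of \eqref{eq:meanvar} and \eqref{eq:clt}]
Let $\one_{\sh}$ be the indicator of the patterns of shape $\sh$, and take
\begin{equation}\label{eq:w}
w=\one_{\st}-\mu\one_{\pa},\qquad\text{so that}\qquad\N(\tc_n)-\mu n=F_w-\mu R_n .
\end{equation}
This weight is balanced by \eqref{eq:shape}, because $|\pa|=|\st|$, $\mu_{\pa}=1$ and $\E(\xi^{\Delta+1})<\infty$. Let $y=\one_{\st}+\one_{\pa}$. The weight $y^{(2)}$ depends only on the shape, and is supported on shapes with fewer than $2k$ nodes and outdegrees at most $2\Delta$. Since $\E(\xi^{2\Delta})<\infty$, it is summable, and hence so is $w^{(2)}$. Proposition~\ref{prop:moments} gives $\E(F_w)=o(\sqrt n)$ and $\E(F_w^2)/n\to Q(w)$. By Lemma~\ref{lem:path}, this proves \eqref{eq:meanvar} with $\gamma^2=Q(w)$.

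Fix a pattern $P_0$ of shape $\pa$ with $\rho(P_0)>0$. For $L\ge1$, write $w=w_L+z_L$, where
\[
z_L=w\one_{\{\delta>L\}}-\frac{\lambda(w\one_{\{\delta>L\}})}{\rho(P_0)}\,\one_{\{P_0\}} .
\]
Both $w_L$ and $z_L$ are balanced, and both are at most $Cy$ in absolute value, with $C$ independent of $L$. Also, $z_L\to0$ pointwise as $L\to\infty$. Dominated convergence therefore gives $Q(z_L)\to0$ and $Q(w_L)\to\gamma^2$.

The weight $w_L$ has finite support. So does every $w_L^{(j)}$, since the patterns in its support have bounded size and bounded outdegrees. Thus Proposition~\ref{prop:moments} applies to $w_L$ for all $r$, and the method of moments yields $F_{w_L}/\sqrt n\dto\nc(0,Q(w_L))$. Applying the case $r=2$ to $z_L$, we obtain, for every real $x$,
\[
\limsup_n\left|\E\bigl(e^{\ii xF_w/\sqrt n}\bigr)-e^{-Q(w_L)x^2/2}\right|\le|x|\limsup_n\frac{\E|F_{z_L}|}{\sqrt n}\le|x|\sqrt{Q(z_L)}.
\]
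Letting $L\to\infty$ shows that $F_w/\sqrt n\dto\nc(0,\gamma^2)$. Now \eqref{eq:clt} follows from \eqref{eq:w} and Lemma~\ref{lem:path}.
\end{proof}

To write out $\gamma$, let $d_u$ denote the outdegrees in $\st$, and define the polynomial
\[
h(x)=\sum_{u\in\st}\binom{x}{d_u}\prod_{v\in\st\setminus\{u\}}\E\binom{\xi}{d_v}.
\]
Since $w^{(2)}$ depends only on the shape, \eqref{eq:shape} turns $\gamma^2=Q(w)$ into the finite expression
\begin{equation}\label{eq:gamma}
\gamma^2=\sum_{|\sh|<2k}w^{(2)}(\sh)\,\mu_{\sh}-\frac1{\sigma^2}\Bigl(\E\bigl((\xi-1)h(\xi)\bigr)-(k-1)\mu\sigma^2\Bigr)^2 .
\end{equation}

\section{Non-degeneracy}

It remains to decide when $\gamma$ vanishes. If $\Delta=1$, then $\N(\tc_n)=n-R_n$ has bounded variance by Lemma~\ref{lem:path}. If $\mu=0$, then $\xi<\Delta$ almost surely, so $\N(\tc_n)=0$. In the remaining cases, we bound the variance from below by correlating $\N(\tc_n)$ with a statistic of the degrees.

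\begin{lemma}\label{lem:lower}
Suppose that $\Delta\ge2$ and $\E(\xi^{\Delta+1})<\infty$. Let $g$ be a finitely supported real function on $\{0,1,\dots\}$ with $\E(g(\xi))=\E(\xi g(\xi))=0$ and $\E(g(\xi)^2)>0$. Then
\[
\liminf_n\frac{\Var(\N(\tc_n))}{n}\ge\frac{\bigl(\E(g(\xi)h(\xi))\bigr)^2}{\E(g(\xi)^2)} .
\]
\end{lemma}

\begin{proof}
Under these assumptions, the weight $w$ in \eqref{eq:w} is still balanced, so $\E(F_w)=o(\sqrt n)$, and Lemma~\ref{lem:path} still applies. It therefore suffices to prove the bound with $\E(F_w^2)$ in place of the variance.

A pattern of size one is determined by the outdegree of its node, so we may view $g$ as a weight. It is balanced, with $\lambda(\delta g)=0$ and $g^{(2)}=g^2$. Hence $\E(F_g^2)/n\to\E(g(\xi)^2)$. Let $\tilde w(P)=w(P)\sum_{v\in P}g(\deg v)$. A node lies either outside or inside a given subtree, so
\[
\E(F_wF_g)=D_n(w,g)+D_n(\tilde w)=n\lambda(\tilde w)+o(n),
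\]
by Lemma~\ref{lem:disjoint} and $\lambda(\delta g)=0$. By \eqref{eq:shape},
\[
\lambda(\tilde w)=\E(g(\xi)h(\xi))-\mu\bigl((k-1)\E(\xi g(\xi))+\E(g(\xi))\bigr)=\E(g(\xi)h(\xi)).
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\Delta\ge2$ and $\mu>0$. The support of $\xi$ contains at least two positive integers. Otherwise the gcd condition would force it to be $\{0,1\}$, contradicting $\E(\xi)=1$. Since $\mu>0$, we can choose $0<a<b$ in the support with $b\ge\Delta$. Let $g$ be the function supported on $\{0,a,b\}$ such that, for all $f$,
\[
\E(g(\xi)f(\xi))=\frac{f(b)-f(0)}{b}-\frac{f(a)-f(0)}{a}.
\]
The right-hand side vanishes for affine $f$, so Lemma~\ref{lem:lower} applies to $g$. For $f(x)=\binom xd$ with $d\ge1$, it equals
\[
\frac1d\left(\binom{b-1}{d-1}-\binom{a-1}{d-1}\right),
\]
which is non-negative, and is positive for $d=\Delta$ because $2\le\Delta\le b$. As $\mu>0$, every $\binom{x}{d_u}$ has a positive coefficient in the definition of $h$. Thus $\E(g(\xi)h(\xi))>0$, and so $\gamma>0$.
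\end{proof}

\section{The moment assumption in Theorem~\ref{thm:main}}\label{sec:moment}

Two examples in \cite[Section~5]{RR26} limit how far the hypothesis can be relaxed. For a path of length two and $\E(\xi^3)=\infty$, the variance can be unbounded and yet sublinear. For a star with $\Delta\ge3$ leaves, it is superlinear if $\E(\xi^{\Delta+2})<\infty$ and $\E(\xi^{2\Delta})=\infty$. Lemma~\ref{lem:lower} extends the second example to every tree with $\Delta\ge2$.

\begin{proposition}
If $\Delta\ge2$, $\E(\xi^{\Delta+1})<\infty$ and $\E(\xi^{2\Delta})=\infty$, then $\Var(\N(\tc_n))/n\to\infty$.
\end{proposition}

\begin{proof}
Here $\xi$ is unbounded, so $h$ has degree $\Delta$ and $\E(h(\xi)^2)=\infty$. Let $V_L$ be the minimum of $\E\bigl((h(\xi)-\ell(\xi))^2\one_{\{\xi\le L\}}\bigr)$ over affine functions $\ell$, attained at $\ell_L$, and put $g_L=(h-\ell_L)\one_{[0,L]}$. Then $g_L(\xi)$ is orthogonal to $1$ and to $\xi$, and $\E(g_L(\xi)h(\xi))=\E(g_L(\xi)^2)=V_L$. By Lemma~\ref{lem:lower}, $\liminf_n\Var(\N(\tc_n))/n\ge V_L$ for every $L$.

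Suppose that $V_L$ stays bounded as $L\to\infty$. Then so do the values of $\ell_L$ at two fixed points of the support of $\xi$, and hence so do its coefficients. It follows that
\[
\E\bigl(h(\xi)^2\one_{\{\xi\le L\}}\bigr)\le2V_L+2\E(\ell_L(\xi)^2)
\]
is bounded, which contradicts $\E(h(\xi)^2)=\infty$.
\end{proof}

\end{document}
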